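\documentclass[prd,amsmath,amssymb,eqsecnum,notitlepage]{revtex4-1}
\usepackage{slashed}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\GeV}{\mathrm{GeV}}
\newcommand{\TeV}{\mathrm{TeV}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title{Gravitational Dark Matter without a Stabilizing Symmetry:\\ Its Spin, Mass and Signatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study dark matter that couples to the standard model only through gravity and is protected by no symmetry. The candidates considered so far decay at second order in Newton's constant $G$, which limits their mass to $10^5$--$10^7\,\GeV$ unless their couplings are very small. We show that spin 1 and spin 3 escape this limit. In any dark sector with a mass gap, however strongly coupled, the lightest neutral state has a width of order $G^3$ at most if it has one of these spins. A vector decays into a graviton and a standard model pair, with universal branching ratios among the pairs. We obtain this width and its spectrum from the leading effective operator, and compute the one-loop amplitude exactly in a renormalizable model. With couplings between $0.1$ and $0.6$ the mass can reach $2\times10^{10}\,\GeV$, where a scalar would need its decay constant suppressed by $10^{-15}$. Near this mass the photon flux is comparable to the present Pierre Auger limit.
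\end{abstract}

\maketitle

\section{Introduction}

Dark matter (DM) has been observed only through its gravity, and it may have no other coupling to the standard model (SM). Graviton exchange in the early plasma can still produce it~\cite{Garny,TangWu}. Tang and Wu~\cite{TangWu} estimated that this gives the observed abundance for $\TeV\lesssim m_X\lesssim10^{11}\,\GeV$ when the DM particle $X$ is lighter than the maximal temperature. Production has since been studied in detail~\cite{TangWu2,Garny2,Redi,KolbLong}.

Most of this mass range appears to need a stabilizing symmetry. For a scalar with a cubic coupling of order one, Ref.~\cite{TangWu} found a width of order $G^2m_X^5$ into gravitons, a bound $m_X\lesssim10^7\,\GeV$, and negligible SM fluxes. The decays of scalars through curvature couplings are now known~\cite{Cata,Ema,Nakayama}, and the Higgs channel is generically of order $G^2$ as well. For glueballs without an accidental symmetry, Gross, Karamitsos, Landini and Strumia~\cite{Gross} accordingly obtained $m_X\lesssim10^5\,\GeV$.

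Here we show that the spin of $X$ can remove every decay at order $G^2$, and we compute the visible decay that remains for a vector. The bound on unprotected gravitational DM then rises by four to five orders of magnitude over that of Ref.~\cite{Gross}, without small couplings.

Several ingredients are known. Strumia and Landini~\cite{Strumia} showed that particles of spin 1 and 3 cannot decay into two gravitons, extending the Landau--Yang theorem~\cite{LandauYang}. The photon version of that theorem has long been used to make light vector DM long-lived~\cite{Pospelov}. Ref.~\cite{Cata} noted that curvature couplings of DM with spin require operators of higher dimension. The correlator of an axial current and two stress tensors has been computed in studies of the gravitational anomaly~\cite{Coriano}. Our results are the selection rule for the \emph{total} width, the rate and spectra of the channel that survives, and the resulting mass range.

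We define the framework in Sec.~\ref{sec:GDM} and recall thermal production in Sec.~\ref{sec:prod}. The selection rule is proved in Sec.~\ref{sec:rule}. In Sec.~\ref{sec:op} we find the leading operator for a vector, and in Sec.~\ref{sec:loop} we generate it from a fermion loop. Sec.~\ref{sec:sig} gives the mass bounds and signatures, and is followed by a summary.

\section{Gravitational Dark Matter of Any Spin}\label{sec:GDM}

As in Ref.~\cite{TangWu}, gravitational dark matter (GDM) is defined by an action in which two sectors share only the metric,
\begin{equation}\label{eq:action}
\mathcal S=\mathcal S_{\rm EH}[g]+\mathcal S_{\rm SM}[g]+\mathcal S_{\rm D}[g].
\end{equation}
There is no torsion and no direct coupling between the sectors, whether renormalizable or Planck-suppressed. Gravity is treated as an effective field theory~\cite{Donoghue} around flat space, with the vacuum energy cancelled.

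We assume that, in flat space, the dark sector is a Poincar\'e-invariant quantum field theory with a mass gap. We take $X$ to be its lightest state, other than the vacuum, that is neutral under all its exact internal symmetries. Dark fermion parity is one of these symmetries, so $X$ has integer spin $J$. It may be elementary or composite. Conservation of energy and of the dark charges implies that $X$ can decay only into gravitons and SM particles.

We use $\eta_{\mu\nu}={\rm diag}(1,-1,-1,-1)$ and $M_P=(8\pi G)^{-1/2}=2.435\times10^{18}\,\GeV$. With $g_{\mu\nu}=\eta_{\mu\nu}+2h_{\mu\nu}/M_P$, the linear coupling is $-h_{\mu\nu}T^{\mu\nu}/M_P$. For a momentum $q$ with $q^2=s>0$, define
\begin{equation}
\theta_{\mu\nu}=\eta_{\mu\nu}-\frac{q_\mu q_\nu}{s},\qquad
\Pi^{(0)}_{\mu\nu\alpha\beta}=\frac13\theta_{\mu\nu}\theta_{\alpha\beta},\qquad
\Pi^{(2)}_{\mu\nu\alpha\beta}=\frac12(\theta_{\mu\alpha}\theta_{\nu\beta}+\theta_{\mu\beta}\theta_{\nu\alpha})-\Pi^{(0)}_{\mu\nu\alpha\beta}.
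\end{equation}
Between conserved sources the graviton propagator is $i(\Pi^{(2)}-\frac12\Pi^{(0)})/s$. The sum over SM states $f$ of total momentum $q$, with invariant phase space $d\Phi_f$, is
\begin{equation}\label{eq:spectral}
\sum_f\int d\Phi_f\,\br{0|T_{\mu\nu}|f}\br{f|T_{\alpha\beta}|0}=\rho_2\,\Pi^{(2)}_{\mu\nu\alpha\beta}+\rho_0\,\Pi^{(0)}_{\mu\nu\alpha\beta}.
\end{equation}

Consider a pair of massless real scalars emitted along $\pm\mathbf n$ in the rest frame of $q$. The matrix element contracted with a unit traceless tensor $t_{ij}$ has modulus $(s/2)|t_{ij}n_in_j|$. The angular average of $|t_{ij}n_in_j|^2$ is $2/15$ and the phase space is $1/16\pi$, so the scalar contributes $s^2/480\pi$ to $\rho_2$. A Weyl fermion contributes 3 times as much, and a gauge boson 12 times as much~\cite{Redi,Gross}. At leading order only the four Higgs components have a trace, with matrix element of modulus $|1-6\xi|s$, where $\xi$ is their curvature coupling. Well above the weak scale we therefore have
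\begin{equation}\label{eq:rho}
\rho_2=\frac{Ns^2}{480\pi},\qquad N=4+3\times45+12\times12=283,\qquad
\rho_0=\frac{(1-6\xi)^2s^2}{12\pi}.
\end{equation}

\section{Production of Vector GDM}\label{sec:prod}

We recall the known freeze-in result~\cite{Garny,TangWu2,Garny2,Redi,Gross} in this notation. Let primes denote the dark-sector versions of the quantities in Eq.~(\ref{eq:rho}). For $T\gg m_X$ and Maxwell--Boltzmann statistics, pairs are created at the rate per unit volume
\begin{equation}
\gamma=\frac1{M_P^4}\int\frac{d^4q}{(2\pi)^4}\,e^{-q^0/T}\,\frac{5\rho_2\rho_2'+\frac14\rho_0\rho_0'}{s^2}\simeq\frac{NN'\,T^8}{480\pi^5M_P^4},
\end{equation}
where the integral covers the forward light cone. A massive vector has $N'=12+1=13$. The neglected spin-0 term is then $0.5\%$ of the total for minimal curvature couplings.

Assume instantaneous reheating to a temperature $T_R$, with $g_*=106.75$. Integrating $\dot n_X+3\mathcal Hn_X=2\gamma$, where $\mathcal H$ is the Hubble rate, gives the yield $Y_X\simeq1.0\times10^{-4}(T_R/M_P)^3$. The observed abundance, $m_XY_X\simeq4.4\times10^{-10}\,\GeV$, is reached for
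\begin{equation}\label{eq:TR}
T_R\simeq1.8\times10^{13}\,\GeV\left(\frac{10^{10}\,\GeV}{m_X}\right)^{1/3}.
\end{equation}
For $m_X=10^{10}$--$10^{11}\,\GeV$ this satisfies $\mathcal H(T_R)\ll m_X\ll T_R$. Below about $10^9\,\GeV$, inflationary production of longitudinal modes must be added~\cite{GMR}. Any additional source lowers the required $T_R$. Heavy vectors can thus be produced in sufficient numbers, and the question is whether they survive.

\section{Decays Out of Gravity}\label{sec:rule}

Our first main result is the following selection rule. It holds to all orders in the dark and SM couplings.

\medskip
\noindent\textit{Under the assumptions of Sec.~\ref{sec:GDM}, no decay of $X$ occurs below order $G^2$. At order $G^2$, decay into SM particles requires $J=0$ or $2$, and decay into gravitons requires $J=0$, $2$ or $J\geq4$. For $J=1$ and $J=3$ the total width is $\mathcal O(G^3)$. At that order the only final states are three gravitons, or one graviton together with SM particles.}
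\medskip

To prove it, let $\mathcal A[g]$ be the exact connected amplitude for $X$ to go into the dark vacuum in a background metric. Write $\mathcal A=\sum_{n\geq1}\mathcal A_n/M_P^n$, where $\mathcal A_n$ is of degree $n$ in $h_{\mu\nu}$. Every decay diagram contains exactly one vertex $\mathcal A_n$. Each graviton leg attached to any other matter correlator costs a factor $1/M_P$, and a vertex of $r$ gravitons from $\mathcal S_{\rm EH}$ costs $1/M_P^{r-2}$.

The vertex $\mathcal A_1$ is given by $\br{0|T^{\rm D}_{\mu\nu}|X}$. In the rest frame of $X$, conservation of $T^{\rm D}_{\mu\nu}$ sets the components $T^{\rm D}_{0\nu}$ of this matrix element to zero. The remaining symmetric tensor $T^{\rm D}_{ij}$ contains only spins 0 and 2. By rotational invariance,
\begin{equation}\label{eq:f}
\br{0|T^{\rm D}_{\mu\nu}|X}=
\begin{cases}
f_0\,m_X^2\,\theta_{\mu\nu}/\sqrt3,&J=0,\\
f_2\,m_X^2\,e_{\mu\nu},&J=2,\\
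0,&\text{otherwise},
\end{cases}
\end{equation}
where $e_{\mu\nu}$ is the polarization tensor and $f_{0,2}$ are decay constants. A massive particle cannot turn into a single real graviton, so there is no amplitude of order $1/M_P$. An amplitude of order $1/M_P^2$ with SM particles in the final state must use $\mathcal A_1$, and so requires $J=0$ or $2$.

The only other final state at order $1/M_P^2$ is two gravitons. If their helicities are opposite, the angular momentum along the decay axis is $\pm4$, and $J\geq4$. If their helicities are equal, exchanging them multiplies the state by $(-1)^J$~\cite{JacobWick}, and $J$ is even. Spins 1 and 3 are thus excluded, as found in Ref.~\cite{Strumia}.

For these two spins $\mathcal A_1=0$, and the amplitude starts at $1/M_P^3$. Since a single final graviton is impossible, there are three types of diagram at this order:
\begin{enumerate}
\item $\mathcal A_3$ with three real gravitons;
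\item $\mathcal A_2$ with one real graviton, the other splitting into two;
\item $\mathcal A_2$ with one real graviton, the other absorbed by $T^{\rm SM}_{\mu\nu}$.
\end{enumerate}
This completes the proof.

The counting includes all couplings between the sectors that graviton loops induce, such as kinetic mixing with hypercharge~\cite{Gherghetta}. For $J=1,3$, a decay into SM particles alone needs at least two exchanged gravitons, so its width is $\mathcal O(G^4)$.

For comparison, Eqs.~(\ref{eq:spectral}), (\ref{eq:rho}) and (\ref{eq:f}) give the visible widths of spins 0 and 2,
\begin{equation}\label{eq:G02}
\Gamma^{\rm SM}_{J=0}=\frac{(1-6\xi)^2|f_0|^2m_X^3}{96\pi M_P^4},\qquad
\Gamma^{\rm SM}_{J=2}=\frac{N|f_2|^2m_X^3}{960\pi M_P^4}.
\end{equation}
A coupling $\Lambda_0XR$ has $|f_0|^2=12\Lambda_0^2$, and the first formula then agrees with Ref.~\cite{Nakayama}. The cubic interaction of Ref.~\cite{TangWu} induces this coupling at one loop. The visible width in that model is therefore of order $G^2$, rather than $G^4$ as estimated there.

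We now evaluate diagrams of the third type. Let $X$, the real graviton and the virtual graviton have momenta $P$, $k$ and $q=P-k$, and set $x=q^2/m_X^2$. Denote the two-graviton vertex by $V/M_P^2$. General covariance relates the linearized gauge variation of $\mathcal A_2$ to $\mathcal A_1$. When $\mathcal A_1=0$, the vertex $V$ is therefore gauge invariant in each leg separately, and the virtual graviton has spin 2 or 0.

Let $\lambda=\pm2$ and $\lambda'$ be the helicities of the real and virtual gravitons in the rest frame of $X$. Angular momentum requires $|\lambda-\lambda'|\leq J$. For $J\leq1$ this excludes $\lambda'=0$, and with it the whole spin-0 part. For a vector only $(\lambda,\lambda')=\pm(2,2)$ and $\pm(2,1)$ remain. Factorizing the phase space and using Eq.~(\ref{eq:spectral}), we find
\begin{equation}
d\Gamma_{\rm vis}=\frac1{2m_X}\,\frac{ds}{2\pi}\,\frac{1-x}{8\pi}\,\frac{\rho_2(s)}{s^2M_P^6}\,\overline{|V|^2},\qquad
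\overline{|V|^2}=\frac1{2J+1}\sum_{\lambda,\lambda'}|V_{\lambda\lambda'}|^2,
\end{equation}
that is,
\begin{equation}\label{eq:master}
\frac{d\Gamma_{\rm vis}}{dx}=\frac{N\,m_X(1-x)}{15360\,\pi^3M_P^6}\,\overline{|V|^2}.
\end{equation}
This is a gravitational analogue of the Kroll--Wada formula~\cite{KrollWada}. The SM enters only through $\rho_2$. The relative rates into SM species thus depend neither on $\xi$ nor on the dark sector.

\section{The Effective Operator for a Vector}\label{sec:op}

Suppose that $X_\mu$ is weakly coupled, so that its own loops can be neglected, and that the other dark states have masses of order $\Lambda\gg m_X$. Integrating them out gives operators $X^\mu O_\mu$, where $O_\mu$ is built from curvatures and an odd number of covariant derivatives. Gradients $O_\mu=\nabla_\mu O$ drop out because $\nabla_\mu X^\mu=0$ on shell. This removes the only candidate of dimension four, $X^\mu\nabla_\mu R$.

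At dimension six, the Bianchi identities reduce terms linear in the curvature to $\nabla_\mu\Box R$ plus quadratic terms. There are three kinds of quadratic terms.
\begin{enumerate}
\item Terms with two Ricci factors do not contribute at order $1/M_P^3$, because each factor vanishes unless it is sourced by SM fields.
\item Terms with two Weyl tensors $W$ reduce, by the Bianchi identity, to $\nabla_\mu(W^2)$, $\nabla_\mu(W\widetilde W)$ and terms with a Ricci factor. Here $\widetilde W$ is the dual of $W$.
\item In a mixed term, the four indices of the traceless $W$ or $\widetilde W$ must be contracted with $X$, $\nabla$ and the Ricci tensor. If $\nabla$ acts on the Weyl tensor, the Bianchi identity gives a term of the first kind.
\end{enumerate}
One operator of each parity is left,
\begin{equation}\label{eq:op}
\mathcal L_{\rm eff}=\sqrt{-g}\;X^\mu\left(c_1W_{\mu\nu\rho\sigma}+c_2\widetilde W_{\mu\nu\rho\sigma}\right)\nabla^\rho R^{\sigma\nu}.
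\end{equation}
Both vanish on every solution of the vacuum Einstein equations, so neither produces three gravitons. That channel starts at dimension eight. For coefficients of comparable size in units of $\Lambda$, its branching ratio is $\mathcal O(m_X^4/\Lambda^4)$. In this limit almost every decay is visible.

Let $e$ be the polarization of $X$, and write those of the real and virtual gravitons as $\epsilon_1^\mu\epsilon_1^\nu$ and $\epsilon_2^\mu\epsilon_2^\nu$. The vectors $\epsilon_{1,2}$ are null, with $\epsilon_1\cdot k=\epsilon_2\cdot q=0$. The tensors $\epsilon_2^\mu\epsilon_2^\nu$ span all five spin-2 polarizations. Define the gauge-invariant combinations
\begin{equation}\label{eq:phichi}
\varphi=(\epsilon_1\cdot q)(\epsilon_2\cdot k)-(k\cdot q)(\epsilon_1\cdot\epsilon_2),\qquad
\chi=(e\cdot k)(\epsilon_1\cdot\epsilon_2)-(e\cdot\epsilon_1)(\epsilon_2\cdot k).
\end{equation}
Up to signs, the real graviton has $W_{\mu\nu\rho\sigma}=F_{\mu\nu}F_{\rho\sigma}/M_P$ with $F_{\mu\nu}=k_\mu\epsilon_{1\nu}-k_\nu\epsilon_{1\mu}$, and $\widetilde W=\pm iW$. The virtual one has $R_{\mu\nu}=s\,\epsilon_{2\mu}\epsilon_{2\nu}/M_P$. Eq.~(\ref{eq:op}) then gives, up to a phase that depends on $\lambda$,
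\begin{equation}\label{eq:V}
V=C\,s\,\varphi\chi,\qquad |C|^2=c_1^2+c_2^2 .
\end{equation}

In the rest frame of $X$ we can choose $\epsilon_1\cdot q=0$. Put $p=k\cdot q=m_X^2(1-x)/2$ and replace $\epsilon_2\epsilon_2$ by a general spin-2 tensor $t$. Then
\begin{equation}
\varphi\chi=-p\left[(e\cdot k)\,\epsilon_1\cdot t\cdot\epsilon_1-(e\cdot\epsilon_1)\,\epsilon_1\cdot t\cdot k\right].
\end{equation}
For $|\lambda'|=2$ only the first term contributes, with $|e\cdot k|=p/m_X$. For $|\lambda'|=1$ only the second does, with $|\epsilon_1\cdot t\cdot k|=p/\sqrt{2s}$. Hence
\begin{equation}
|V_{22}|=|C|\,p^2m_X\,x,\qquad |V_{21}|=|C|\,p^2m_X\sqrt{x/2},
\end{equation}
and the same holds for reversed helicities. Eq.~(\ref{eq:master}) becomes
\begin{equation}\label{eq:dG}
\frac{d\Gamma_{\rm vis}}{dx}=\frac{N|C|^2m_X^{11}}{737280\,\pi^3M_P^6}\;x(1+2x)(1-x)^5 .
\end{equation}
This also holds if $C$ depends on $s$. For constant $C$ the integral over $x$ is $1/28$, and we obtain our second main result,
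\begin{equation}\label{eq:Gamma}
\Gamma_{\rm vis}=\frac{283\,|C|^2m_X^{11}}{20643840\,\pi^3M_P^6}\simeq4.4\times10^{-7}\,\frac{|C|^2m_X^{11}}{M_P^6}.
\end{equation}

For spin 3, with polarization $e^\mu e^\nu e^\rho$ and $e$ null, the operator $X^{\mu\nu\rho}W_{\mu\alpha\nu\beta}\nabla_\rho R^{\alpha\beta}$ gives in the same way $V\propto s\chi^2(e\cdot q)\neq0$. General covariance and spin therefore allow the order $G^3$ in both exceptional cases.

\section{A Renormalizable Example}\label{sec:loop}

Take a dark $U(1)$ with coupling $g_X$, two Weyl fermions $\psi_{1,2}$ of charges $\pm1$, and a scalar $\Phi$ of charge 2. This theory is anomaly free. Its most general renormalizable mass and Yukawa terms are
\begin{equation}
\mathcal L\supset-\frac12y_1\Phi^*\psi_1\psi_1-\frac12y_2\Phi\psi_2\psi_2-m_D\psi_1\psi_2+{\rm h.c.}
\end{equation}
With $\br\Phi=v/\sqrt2$, the spectrum consists of a vector $X$ of mass $2g_Xv$, a scalar $S$, and two Majorana fermions $\Psi_i$ of masses $m_1\leq m_2$. We require $m_X<m_S$ and $m_X<2m_1$. The diagonal couplings are $\frac12g_i\bar\Psi_i\slashed X\gamma_5\Psi_i$, with $g_1=-g_2$ because the charge matrix is traceless. For $m_D=0$ one has $|g_i|=g_X$.

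We shall show that at one loop, for arbitrary mass ratios, $V$ has exactly the form~(\ref{eq:V}) with
\begin{equation}\label{eq:C}
C(s)=\frac1{2\pi^2}\sum_ig_i\,\mathcal F(s;m_i),\qquad
\mathcal F(s;\mu)=\int\frac{ab^2c}{\mu^2-ab\,m_X^2-bc\,s}.
\end{equation}
In this section $\int$ without a measure means $\int_0^1da\int_0^{1-a}db$, with $c=1-a-b$.

\textit{Diagrams.} The bosonic Lagrangian is even in $X$ in unitary gauge, so purely bosonic diagrams vanish. A spin-2 graviton cannot mix with $X$ or $S$, and an on-shell $X$ cannot mix with $S$. Only irreducible fermion loops remain. Gravity is diagonal in the mass basis, so only the $g_i$ enter. We compute the loop for a Dirac fermion of mass $\mu$ and coupling $g\bar\Psi\slashed X\gamma_5\Psi$. A Majorana fermion gives half of it.

We use Pauli--Villars fields of masses $\mu_j$, with weights $z_j$ such that $\sum z_j=\sum z_j\mu_j^2=0$, where the sums include the physical field. They preserve general covariance and make the loop convergent, so its momentum can be shifted. By Sec.~\ref{sec:op}, no counterterm of dimension four or less affects the result.

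Let $\Omega=|r\rangle\langle r|$ be the rank-one Dirac matrix formed from a Weyl spinor, with $\gamma_5\Omega=\Omega\gamma_5=-\Omega$. For a string $\Gamma$ of slashed vectors write $\br\Gamma={\rm tr}(\Omega\Gamma)$, omitting the slashes. Then $\Omega^2=0$ and $\Omega\Gamma\Omega=\br\Gamma\Omega$. The bracket vanishes for odd strings and changes sign when an even string is reversed. Following the usual choice of a common reference spinor, we take
\begin{equation}
\slashed\epsilon_1=[\slashed k,\Omega],\qquad\slashed\epsilon_2=[\slashed q,\Omega],\qquad\text{so that}\qquad
\epsilon_1\cdot l=\tfrac12\br{lk},\quad\epsilon_2\cdot l=\tfrac12\br{lq},\quad\epsilon_i\cdot\epsilon_j=0 .
\end{equation}
As $r$ varies, $\epsilon_2$ runs over all null directions orthogonal to $q$, while $\epsilon_1$ changes only by a gauge transformation and a rescaling. This choice therefore determines $V$ for one value of $\lambda$. The other value follows from $\gamma_5\to-\gamma_5$. With $w=\br{kq}$, $K=\br{ek}$ and $Q=\br{eq}$, we have $\varphi=-w^2/4$ and $\chi=-wK/4$.

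In this gauge the two-graviton contact vertex of the fermion vanishes, since each of its terms contains a trace of $h_{\mu\nu}$ or a factor $\epsilon_1\cdot\epsilon_2$. The contact vertex with $X$ and one graviton multiplies the two-point function of the axial current and $T_{\mu\nu}$. This also vanishes, because no such pseudotensor can be built from one momentum. The two orientations of the triangle are equal by charge conjugation. With $A=l-q$ and $B=l+k$,
\begin{align}
iV&=2g\int\frac{d^4l}{(2\pi)^4}\,\frac{\frac14\br{lk}\br{lq}\,\mathcal N}{(A^2-\mu^2)(l^2-\mu^2)(B^2-\mu^2)},\label{eq:triangle}\\
\mathcal N&={\rm tr}\left[\gamma_5(\slashed A+\mu)\slashed\epsilon_2(\slashed l+\mu)\slashed\epsilon_1(\slashed B+\mu)\slashed e\right]
=\br{lq}\br{Aelk}-\br{lk}\br{BeAq}+\mu^2w\br{e(l+k-q)} .
\end{align}

\textit{Numerator.} We keep $e\cdot P\neq0$ for a later check. Introduce Feynman parameters and shift $l=\ell+l_0$, with $l_0=-ak+bq$. The denominator becomes $(\ell^2-\Delta)^3$, where
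\begin{equation}
\Delta=\mu^2-\delta,\qquad\delta=2ab\,p+b(1-b)s=b\,(a\,m_X^2+c\,s).
\end{equation}
Also $\br{l_0k}=-bw$ and $\br{l_0q}=-aw$. We write $A_0=l_0-q$ and $B_0=l_0+k$.

In the angular average, two factors of $\ell$ that both stand at the end of a bracket contract to zero. Each term has at most one other $\ell$, so no power above $\ell^2$ survives. The remaining contractions follow from $\gamma^\mu\slashed e\gamma_\mu=-2\slashed e$ and from $\br{\gamma^\mu u}\br{\Gamma\gamma_\mu u'}=-2\br\Gamma\br{uu'}$, valid for even $\Gamma$ and vectors $u,u'$. The numerator of Eq.~(\ref{eq:triangle}) becomes $\frac14ab\,w^3(n_2+n_\mu+n_0)$, with
\begin{align}
n_2&=\ell^2\left[\br{A_0e}+\tfrac a2K+\br{B_0e}-\tfrac b2Q\right]=\tfrac12\ell^2\left[(5a-2)K-(5b-2)Q\right],\\
n_\mu&=\mu^2\left[(1-a)K-(1-b)Q\right],\\
n_0&=-ab\br{A_0eqk}+b\br{B_0eA_0q}=-\delta\,(aK-bQ)+bc\,sK-2ab\,w\,(e\cdot P).
\end{align}
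The last line uses the following consequences of the Clifford algebra:
\begin{align}
\br{keqk}&=-2(e\cdot k)w-2pK,&\br{qeqk}&=-2(e\cdot q)w-sK,\nonumber\\
\br{kekq}&=2(e\cdot k)w,&\br{qekq}&=2(e\cdot q)w-2pQ+sK .
\end{align}

\textit{Integration.} The coefficient of $\ln\mu^2$ vanishes, since $\int ab\,(5a-2)=0$. Terms independent of $\mu$ cancel against the regulators. What remains is
\begin{equation}\label{eq:VI}
V=-\frac{g\,w^3}{32\pi^2}\left[K(I_a+s\mathcal F)-Q\,I_b-2w\,(e\cdot P)\int\frac{a^2b^2}\Delta\right].
\end{equation}
This vanishes as $\mu\to\infty$, so the regulators add nothing further. Here, for $u=a$ or $b$,
\begin{equation}
I_u=\int ab\left[(5u-2)\ln\frac\Delta{\mu^2}+(1-2u)\frac\delta\Delta\right]
=\sum_{n\geq1}\frac1{n\,\mu^{2n}}\int ab\,\delta^n\left[n+2-(2n+5)u\right].
\end{equation}
The series converges because $0\leq\delta\leq m_X^2/4<\mu^2$.

Expand $ab\,\delta^n=\sum_j\binom nj m_X^{2(n-j)}s^j\,a^{n-j+1}b^{n+1}c^j$. With the $j$th monomial as a weight on the simplex, the mean of $b$ is $(n+2)/(2n+5)$ and the mean of $a$ is $(n-j+2)/(2n+5)$. The square bracket thus averages to $0$ for $u=b$ and to $j$ for $u=a$. Using $\frac jn\binom nj=\binom{n-1}{j-1}$, we get
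\begin{equation}
I_b=0,\qquad I_a=\sum_{n\geq1}\mu^{-2n}\int ab^2c\,s\,\delta^{n-1}=s\mathcal F .
\end{equation}
Eq.~(\ref{eq:VI}) now reads
\begin{equation}\label{eq:Vfinal}
V=-\frac g{\pi^2}\left[s\,\mathcal F(s;\mu)\,\varphi\chi-(e\cdot P)\,\varphi^2\int\frac{a^2b^2}\Delta\right].
\end{equation}
Setting $e\cdot P=0$ proves Eq.~(\ref{eq:C}).

\textit{Checks.} The structure $w^3Q$, which cannot be written in terms of Eq.~(\ref{eq:phichi}), has cancelled. The physical amplitude vanishes at $s=0$, as Sec.~\ref{sec:rule} requires. Finally, for $e=P$ one has $\chi=-\varphi$ and $V=(g\varphi^2/\pi^2)\int ab\,\delta/\Delta$, which continues to $-g\varphi^2/24\pi^2$ at $\mu=0$. The axial anomaly of a Dirac fermion is $\pm\epsilon^{\mu\nu\rho\sigma}R_{\mu\nu\alpha\beta}R_{\rho\sigma}{}^{\alpha\beta}/384\pi^2$~\cite{Anomaly}. Its two-graviton matrix element has modulus $|\varphi|^2/(24\pi^2M_P^2)$, which confirms the normalization.

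Since $\int ab^2c=1/360$, heavy fermions give
\begin{equation}\label{eq:C0}
C\to C_0=\frac\zeta{720\pi^2m_X^2},\qquad\zeta\equiv g_1\left(\frac{m_X^2}{m_1^2}-\frac{m_X^2}{m_2^2}\right).
\end{equation}
For general masses, combining the two terms of Eq.~(\ref{eq:C}) and using $0\leq\delta\leq m_X^2/4$ gives
\begin{equation}\label{eq:Cbounds}
1\leq\frac{C(s)}{C_0}\leq\prod_{i=1,2}\left(1-\frac{m_X^2}{4m_i^2}\right)^{-1}.
\end{equation}
Thus $X$ does decay at order $G^3$ whenever $\zeta\neq0$. No symmetry protects it, and the power of $G$ in the selection rule is attained.

\section{Mass and Signatures of Vector GDM}\label{sec:sig}

Ultrahigh-energy photon data require visible lifetimes above about $10^{30}$~s for masses of $10^{11}$--$10^{15}\,\GeV$~\cite{Das}. We adopt $\tau_*=10^{30}$~s as a common benchmark, and check it below at $10^{10}\,\GeV$. A factor of ten in $\tau_*$ changes the bound on a vector by a factor of $1.4$.

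For the model of Sec.~\ref{sec:loop}, Eqs.~(\ref{eq:Gamma}) and (\ref{eq:C0}) give
\begin{equation}\label{eq:bound}
\Gamma_{\rm vis}^{-1}\simeq\frac{1.6\times10^{30}\,{\rm s}}{\zeta^2}\left(\frac{10^{10}\,\GeV}{m_X}\right)^7,\qquad\text{so that}\qquad
m_X\lesssim1.1\times10^{10}\,|\zeta|^{-2/7}\,\GeV .
\end{equation}
This is our third main result. As a benchmark take $m_D=0$, $g_X=0.1$ and $(m_1,m_2,m_S)=(1,2,3)\,m_X$, which means $y_1=0.28$ and $y_2=0.57$. Eq.~(\ref{eq:Cbounds}) places the exact one-loop bound between $2.0\times10^{10}$ and $2.3\times10^{10}\,\GeV$. A scalar of this mass with $\xi=0$ would need $|f_0|/m_X\lesssim10^{-15}$. At the same mass ratios, $g_X=3\times10^{-4}$ allows $m_X=10^{11}\,\GeV$, the top of the production range in Ref.~\cite{TangWu}. Table~\ref{tab} compares the different cases.

\begin{table}[h]
\caption{\label{tab}Largest mass with $\Gamma_{\rm vis}^{-1}\geq\tau_*$. With the weaker requirement of $10^{26}$~s used in Ref.~\cite{Gross}, the first two entries become about $10^5\,\GeV$. The third row uses Eq.~(\ref{eq:Gamma}) at the edge of its validity, as an estimate for a strongly coupled sector.}
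\begin{ruledtabular}
\begin{tabular}{cllc}
$J$&Coupling&Visible width&Largest mass (GeV)\\
\hline
0&$f_0=m_X$, $\xi=0$&$3.3\times10^{-3}\,m_X^5/M_P^4$&$2\times10^4$\\
2&$f_2=m_X$&$9.4\times10^{-2}\,m_X^5/M_P^4$&$1\times10^4$\\
1&$|C|=1/m_X^2$&$4.4\times10^{-7}\,m_X^7/M_P^6$&$8\times10^8$\\
1&one-loop benchmark&$(0.5\text{--}1.0)\times10^{-16}\,m_X^7/M_P^6$&$2\times10^{10}$
\end{tabular}
\end{ruledtabular}
\end{table}

Three qualifications apply.

First, the model also contains stable fermions. Freeze-in produces $X$, $S$, $\Psi_1$ and $\Psi_2$ in the ratio $13:1:3:3$, and the decay of $S$ only increases the share of $X$. In the benchmark, $X$ therefore carries at least $13/25$ of the DM mass, and Eq.~(\ref{eq:TR}) is lowered by about $20\%$. A $U(1)$ broken by two scalars of equal charge, with a complex potential and scalars heavy enough to decay into $XX$, would leave $X$ as the only relic. The selection rule applies there too, but we have not computed its $C$.

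Second, we have not computed the three-graviton width, which is of the same order as $\Gamma_{\rm vis}$ when $m_i\sim m_X$. Invisible decays need only a lifetime above about $10^{19}$~s~\cite{Poulin}. This channel would have to exceed the visible one by eleven orders of magnitude to affect the bounds.

Third, our expansion is in $G$ at fixed dark mass ratios. Dimensional analysis of two-graviton exchange suggests a term of order $g_X^2m_X\Lambda^8/[(16\pi^2)^4M_P^8]$ in the width, with $\Lambda\sim m_i$. Its ratio to $\Gamma_{\rm vis}$ is roughly $10^5(\Lambda/m_X)^{12}(m_X/M_P)^2$. This estimate is negligible for the benchmarks, but it shows that Eq.~(\ref{eq:bound}) should not be used for very large hierarchies.

We turn to the decay products. By Eq.~(\ref{eq:master}), the pair that accompanies the graviton has the same composition for every dark sector,
\begin{equation}
\mathcal B_{q\bar q}:\mathcal B_{gg}:\mathcal B_{WW}:\mathcal B_{\ell^+\ell^-}:\mathcal B_{ZZ}:\mathcal B_{\gamma\gamma}:\mathcal B_{\nu\bar\nu}:\mathcal B_{HH}=108:96:26:18:13:12:9:1 ,
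\end{equation}
at leading order in SM couplings. Here $g$ is a gluon and $H$ is the Higgs boson. For constant $C$, Eq.~(\ref{eq:dG}) gives a mean $x$ of $5/18$. The pair carries a fraction $(1+x)/2$ of the energy, or $23/36$ on average.

The spectra for constant $C$ also follow in closed form. A particle emitted at angle $\vartheta$ to the boost axis in the pair rest frame has $y\equiv2E/m_X=x+(1-x)z$, with $z=\cos^2(\vartheta/2)$. Summed over both members of the pair, its distribution is $5\left(|d^2_{\lambda'n}|^2+|d^2_{\lambda',-n}|^2\right)dz$. Here $d^2(\vartheta)$ is the Wigner function, with $n=2$ for gauge bosons and $n=1$ for fermions. The weights of $|\lambda'|=2$ and $1$ are $56x^2(1-x)^5$ and $28x(1-x)^5$. Integrating over $0<x<y$ and writing $\bar y=1-y$, we find
\begin{align}
\frac{dN_\gamma}{dy}&=\frac83y^7+28y^5\bar y+\frac{280}3y^3\bar y^3(1+\bar y),\label{eq:photon}\\
\frac{dN_{\nu+\bar\nu}}{dy}&=\frac{14}3y^6(1+4\bar y)-42y^5\bar y+210y^4\bar y^2+\frac{280}3y^4\bar y^3-140y^3\bar y^3+70y^2\bar y^4 ,
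\end{align}
per decay in the respective channel. Each spectrum integrates to 2 and has first moment $23/18$, as it must. In place of a line there is a broad continuum that ends in a step at $E=m_X/2$. These are spectra before showering, which softens them and adds secondary particles~\cite{HDM}.

As an illustration, take $m_X=10^{10}\,\GeV$, $\Gamma_{\rm vis}^{-1}=\tau_*$, and a sky-averaged Galactic column density $D=2\times10^{22}\,\GeV/{\rm cm}^2$ of $X$. Eq.~(\ref{eq:photon}) gives $1.14\times12/283=0.048$ prompt photons above 3~EeV per visible decay. Their flux is
\begin{equation}
\Phi_\gamma(E>3\,{\rm EeV})\simeq0.048\,\frac{D\,\Gamma_{\rm vis}}{4\pi m_X}\simeq2\times10^{-3}\;{\rm km^{-2}\,sr^{-1}\,yr^{-1}} .
\end{equation}
The Pierre Auger limit at 95\% confidence is $3.5\times10^{-3}$ in the same units~\cite{Auger}. This supports our choice of $\tau_*$ and shows that vector GDM near its largest mass is being tested now. A precise exclusion would require the showered spectra.

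\section{Summary}

We have shown that gravitational dark matter can be superheavy without a stabilizing symmetry or small couplings. If the lightest neutral state of a gapped dark sector has spin 1 or 3, its width vanishes at order $G^2$. A vector decays at order $G^3$ into a graviton and an SM pair. We derived the width, branching ratios and spectra of this decay, and the exact one-loop amplitude in a renormalizable model. The allowed mass rises from the $10^5$--$10^7\,\GeV$ of earlier unprotected candidates to an estimated $10^9\,\GeV$ at strong coupling, and to $10^{10}$--$10^{11}\,\GeV$ in that model. These results rest on the defining assumption that the two sectors share only the metric. Under that assumption, the heaviest allowed vectors give photon fluxes within reach of existing air-shower observatories.

\begin{thebibliography}{99}

\bibitem{Garny} M.~Garny, M.~Sandora and M.~S.~Sloth, Phys.\ Rev.\ Lett.\ {\bf 116}, 101302 (2016) [arXiv:1511.03278].

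\bibitem{TangWu} Y.~Tang and Y.-L.~Wu, \emph{Pure Gravitational Dark Matter, Its Mass and Signatures}, arXiv:1604.04701.

\bibitem{TangWu2} Y.~Tang and Y.-L.~Wu, Phys.\ Lett.\ B {\bf 774}, 676 (2017) [arXiv:1708.05138].

\bibitem{Garny2} M.~Garny, A.~Palessandro, M.~Sandora and M.~S.~Sloth, arXiv:1709.09688.

\bibitem{Redi} M.~Redi, A.~Tesi and H.~Tillim, \emph{Gravitational Production of a Conformal Dark Sector}, arXiv:2011.10565.

\bibitem{KolbLong} E.~W.~Kolb and A.~J.~Long, arXiv:2312.09042.

\bibitem{Cata} O.~Cat\`a, A.~Ibarra and S.~Ingenh\"utt, arXiv:1603.03696 and arXiv:1707.08480.

\bibitem{Ema} Y.~Ema, K.~Mukaida and K.~Nakayama, JHEP {\bf 05}, 087 (2022) [arXiv:2112.12774].

\bibitem{Nakayama} K.~Nakayama, F.~Takahashi and J.~Wada, \emph{Gravitational Decays of Secluded Scalars and Graviton Dark Radiation}, arXiv:2512.03662.

\bibitem{Gross} C.~Gross, S.~Karamitsos, G.~Landini and A.~Strumia, \emph{Gravitational Vector Dark Matter}, arXiv:2012.12087.

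\bibitem{Strumia} A.~Strumia and G.~Landini, \emph{Optical gravitational waves as signals of Gravitationally-Decaying Particles}, arXiv:2501.09794.

\bibitem{LandauYang} L.~D.~Landau, Dokl.\ Akad.\ Nauk SSSR {\bf 60}, 207 (1948); C.~N.~Yang, Phys.\ Rev.\ {\bf 77}, 242 (1950).

\bibitem{Pospelov} M.~Pospelov, A.~Ritz and M.~B.~Voloshin, arXiv:0807.3279; J.~Redondo and M.~Postma, arXiv:0811.0326.

\bibitem{Coriano} C.~Corian\`o {\it et al.}, \emph{Parity-Violating CFT and the Gravitational Chiral Anomaly}, arXiv:2309.05374; \emph{Topological Sum Rules and Spectral Flows of Chiral and Gravitational Axion-like Interactions}, arXiv:2502.03182.

\bibitem{Donoghue} J.~F.~Donoghue, Phys.\ Rev.\ D {\bf 50}, 3874 (1994) [arXiv:gr-qc/9405057].

\bibitem{GMR} P.~W.~Graham, J.~Mardon and S.~Rajendran, \emph{Vector Dark Matter from Inflationary Fluctuations}, arXiv:1504.02102.

\bibitem{JacobWick} M.~Jacob and G.~C.~Wick, Annals Phys.\ {\bf 7}, 404 (1959).

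\bibitem{Gherghetta} T.~Gherghetta, J.~Kersten, K.~Olive and M.~Pospelov, \emph{The Price of Tiny Kinetic Mixing}, arXiv:1909.00696.

\bibitem{KrollWada} N.~M.~Kroll and W.~Wada, Phys.\ Rev.\ {\bf 98}, 1355 (1955).

\bibitem{Anomaly} T.~Eguchi and P.~G.~O.~Freund, Phys.\ Rev.\ Lett.\ {\bf 37}, 1251 (1976); L.~Alvarez-Gaum\'e and E.~Witten, Nucl.\ Phys.\ B {\bf 234}, 269 (1984).

\bibitem{Das} S.~Das, K.~Murase and T.~Fujii, \emph{Revisiting ultrahigh-energy constraints on decaying superheavy dark matter}, arXiv:2302.02993.

\bibitem{Poulin} V.~Poulin, P.~D.~Serpico and J.~Lesgourgues, JCAP {\bf 08}, 036 (2016) [arXiv:1606.02073].

\bibitem{HDM} C.~W.~Bauer, N.~L.~Rodd and B.~R.~Webber, JHEP {\bf 06}, 121 (2021) [arXiv:2007.15001].

\bibitem{Auger} A.~Abdul Halim {\it et al.} (Pierre Auger Collaboration), arXiv:2406.07439.

\end{thebibliography}
\end{document}
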